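\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Da{\mathfrak{D}}
\newcommand\Ha{\mathfrak{H}}
\newcommand\Ma{\mathfrak{M}}
\newcommand\ha{\mathfrak{h}}
\newcommand\za{\mathfrak{z}}
\newcommand\sa{\mathfrak{s}}
\newcommand\ga{\mathfrak{g}}
\newcommand\oo{\mathcal{O}}
\newcommand\MM{\mathbb{M}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\LL{\mathsf{L}}
\newcommand\nq{\lfloor n^2/4\rfloor}

\title{The size of a branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number of maximal orders containing a given order, in any central simple algebra over a number field, by a power of its index, and we find the optimal exponent. The result covers orders of every rank that span a semisimple algebra. It yields a sharp form of the Jordan--Zassenhaus theorem for absolutely irreducible representations, and the exact growth exponent for the isogeny class of a generic abelian variety.
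\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an $n^2$-dimensional central simple algebra over a number field $E$, with $n\geq2$. All orders below are orders over the ring of integers $\oo$ of $E$, and those spanning $A$ are called full. The branch $S(\Ha)$ of an order $\Ha\subseteq A$ is the set of maximal orders of $A$ that contain it. At each finite place it is a set of vertices in a Bruhat--Tits building.

Branches control the embeddings of $\Ha$ into maximal orders. The conjugacy classes that meet $S(\Ha)$ tell us which maximal orders contain a copy of $\Ha$. This is the selectivity problem \cite{CF}, \cite{AC12}, which arises in the construction of isospectral manifolds \cite{Vig}. The size of $S(\Ha)$ tells us how many copies there are. When the building is the tree of a local field $K$, both can be read off from a theorem of Arenas-Carmona \cite{AC13}:
\begin{quote}
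\textit{The branch of a full order in $\MM_2(K)$ is the set of vertices within a fixed distance of a finite path.}
\end{quote}

Arenas and Arenas-Carmona \cite{AA} point out the interest of a theory valid for every order in every central simple algebra. They also give evidence that no comparable list of shapes exists. Indeed, the neighbors of a vertex in a branch are the submodules of a module over a finite algebra, and varieties of submodules can be arbitrarily complicated \cite{Rk}. Shapes have been computed for special families. Rings of integers of maximal subfields are treated in \cite{LS}, \cite{AA} and, for all separable maximal subfields, by Xie \cite[Prop.~2.10]{Xie}. For the maximal order of a subalgebra of a local division algebra $B$, the branch in the tree of $\MM_2(B)$ is a subdivided tree with finite pieces, called roses, attached to it \cite{AA}.

Here we settle the question of size, with no assumption on the structure of the order.

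\begin{theorem}\label{t1}
For every $\epsilon>0$ there is a constant $C=C(A,\epsilon)$ such that every order $\Ha$ of finite index $N$ in a maximal order of $A$ satisfies
$$|S(\Ha)|\leq C\,N^{\frac{\nq}{n^2-1}+\epsilon}.$$
For no algebra $A$ can $\nq/(n^2-1)$ be replaced by a smaller number.
\end{theorem}

The exponent is $1/4$ for every odd $n$, and it is $1/3,\,4/15,\,9/35,\dots$ for $n=2,4,6,\dots$. It is attained when the branch is a ball, so the theorem is an isoperimetric inequality for the building. For comparison, the evident bound coming from the fact that $\Ha$ contains $N$ times a maximal order has exponent $\nq$. For $n=2$ the theorem follows from \cite{AC13}. We know of no earlier sharp result for $n\geq3$.

When $A=\MM_n(\QQ)$, the number $|S(\Ha)|$ counts the integral equivalence classes within the rational class of an absolutely irreducible representation whose image spans $\Ha$. The Jordan--Zassenhaus theorem \cite[\S26]{Re} asserts that this number is finite, and Theorem \ref{t1} is its sharp quantitative form.

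An order that is not full may have an infinite branch. If it spans a semisimple algebra $L$, its branch is obtained from that of a maximal order of $L$ by attaching a finite rose to each vertex. Our main result, Theorem \ref{main}, gives the optimal exponent for these roses, for every pair $L\subseteq A$. Since its statement needs some notation, we leave it to \S\ref{s2}. Theorem \ref{t1} is the case $L=A$. Another consequence is a bound for embedding numbers.

\begin{theorem}\label{t2}
Let $L\subseteq A$ be a simple subalgebra of dimension $\ell>1$, and let $\Da$ be a maximal order of $A$. Up to conjugation by $\Da^*$, an order of index $N$ in a maximal order of $L$ has at most
$$C(A,L,\epsilon)\,N^{\frac{\nq}{\ell-1}+\epsilon}$$
embeddings into $\Da$.
\end{theorem}

If $L$ is a maximal subfield of a matrix algebra, the local counts behind this statement are orbital integrals. They were estimated by Yun \cite{Yun} for monogenic orders, and Cho, Hong and Lee \cite{CHL} use them to bound ideal class monoids.

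The method also applies to lattices in Lie algebras. This gives an analog, for isogenies, of the sharp bound of Hindry and Ratazzi \cite{HR} for torsion points.

\begin{theorem}\label{t3}
Let $\mathcal A/E$ be a principally polarized abelian variety of dimension $g$ whose adelic Galois image is open in $\mathrm{GSp}_{2g}(\widehat\ZZ)$. For every finite extension $F/E$, the $F$-isogeny class of $\mathcal A$ consists of at most
$$C(\mathcal A,\epsilon)\,[F:E]^{\frac{g}{2g+1}+\epsilon}$$
isomorphism classes. The exponent $g/(2g+1)$ is optimal.
\end{theorem}

The proof of the main result has three steps. Over $\CC((t))$ roses are varieties, and we show that their dimension is upper semicontinuous in $\Ha$. Borel's fixed point theorem then reduces the problem to a small family, where the dimension can be estimated directly. Finally, $p$-adic integration turns dimensions into cardinalities. The use of Borel's theorem in extremal problems is well established, see for instance \cite{DKK}. The last step follows Igusa and Denef \cite{De}, and related passages from jet schemes to point counts appear in \cite{AiAv}, \cite{GH} and \cite{CGH}. That step uses resolution of singularities, and we prove nothing in positive characteristic.

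\section{Roses and their exponents}\label{s2}

Let $L\neq E$ be a semisimple $E$-subalgebra of $A$ with the same identity. Let $\Ma$ be a maximal order of $L$, and let $\Ha\subseteq\Ma$ be an order of finite index $N$. We use the ideal theory of maximal orders as in \cite{Re}.

For $\Da'\in S(\Ha)$, the left order $\rho(\Da')$ of the right $\Da'$-ideal $\Ma\Da'$ is a maximal order containing $\Ma$. This defines a retraction $\rho:S(\Ha)\rightarrow S(\Ma)$. We call the fiber $R(\Ha,\Da)=\rho^{-1}(\Da)$ the \emph{rose} at $\Da\in S(\Ma)$, borrowing the word from \cite{AA}. If $L=A$, the only rose is the whole branch.

\begin{lemma}\label{ideals}
The rose $R(\Ha,\Da)$ is in bijection with the set of full right $\Da$-ideals $I$ satisfying $\Ha I\subseteq I$ and $\Ma I=\Da$.
\end{lemma}

\begin{proof}
If $\rho(\Da')=\Da$, then $I=(\Ma\Da')^{-1}$ has left order $\Da'$ and right order $\Da$, and $\Ma I=\Ma\Da'I=\Da$. Conversely, given $I$, its left order $\Da'=II^{-1}$ contains $\Ha$ and satisfies $\Ma\Da'=\Da I^{-1}=I^{-1}$.
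\end{proof}

Fix an embedding $E\subseteq\CC$ and an isomorphism $A\otimes_E\CC\cong\MM_n(\CC)$. Write
$$\LL=L\otimes_E\CC=\prod_{i=1}^c\MM_{d_i}(\CC),\qquad \CC^n=\bigoplus_{i=1}^c(\CC^{d_i})^{a_i}.$$
The $i$-th summand has dimension $n_i=a_id_i$, and the least number of elements generating it over $\LL$ is $j_i=\lceil n_i/d_i^2\rceil$. For a non-empty set $J\subseteq\{1,\dots,c\}$, put
$$n_J=\sum_{i\in J}n_i,\qquad \ell_J=\sum_{i\in J}d_i^2,\qquad j_J=\max_{i\in J}j_i.$$
We define
\begin{equation}\label{beta}
\beta=\beta(L,A)=\max\left\{\frac{w(n_J-w)}{\ell_J-1}\ \middle|\ \ell_J>1,\ w\in\ZZ,\ j_J\leq w\leq n_J\right\}.
\end{equation}

\begin{theorem}\label{main}
Let $L\neq E$ be a semisimple subalgebra of $A$.
\begin{enumerate}
\item For every $\epsilon>0$ there is a constant $C=C(A,L,\epsilon)$ such that
$$|R(\Ha,\Da)|\leq C\,[\Ma:\Ha]^{\beta+\epsilon}$$
for all orders $\Ha\subseteq\Ma\subseteq\Da$ as above.
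\item For all $\Ma\subseteq\Da$, there are orders $\Ha$ of arbitrarily large index with $|R(\Ha,\Da)|\geq4^{-c-1}[\Ma:\Ha]^\beta$.
\item If $L$ is simple, then $\beta=\nq/(\dim_EL-1)$.
\end{enumerate}
Statements \textnormal{(1)} and \textnormal{(3)} also hold if $E$ is a finite extension of $\QQ_p$.
\end{theorem}

From now on the factors are numbered so that $j_1\geq j_2\geq\cdots\geq j_c$. We set $j=j_1$ and
$$\phi(\lambda)=\max_{w\in\ZZ,\ w\geq j}w(\lambda+j-w)\qquad(\lambda\geq0).$$
This function is convex and increasing, and $\phi(0)=0$. In particular, $\phi(\lambda)/\lambda$ is non-decreasing.

\begin{lemma}\label{vertex}
We have $\phi(n_J-j_J)\leq\beta(\ell_J-1)$ for every non-empty set $J$.
\end{lemma}

\begin{proof}
Both sides vanish if $\ell_J=1$, so assume $\ell_J>1$. If $j_J=j$, the result is immediate from (\ref{beta}). Otherwise $1\notin J$, and we compare $J$ with $J'=J\cup\{1\}$. As $n_J\leq j_J\ell_J$, the fraction $(n_J-j_J)/(\ell_J-1)$ is at most $j_J$. On passing to $J'$, its denominator grows by $d_1^2$. Since $n_1\geq(j-1)d_1^2+1$, its numerator grows by
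$$n_1-j+j_J\geq(j-1)(d_1^2-1)+j_J\geq j_Jd_1^2.$$
Hence neither the fraction nor its numerator decreases. As $\phi(\lambda)/\lambda$ is non-decreasing, the inequality for $J'$ implies the one for $J$.
\end{proof}

\section{Local geometry of roses}\label{s3}

Set $O=\CC[[t]]$ and $V=O^n$. For an $O$-submodule $\ha\subseteq\LL[[t]]$, let $X(\ha)$ be the set of submodules $M\subseteq V$ of finite colength satisfying
$$\ha M\subseteq M,\qquad \LL M=V.$$
Those of a given colength form a locally closed subset of a Grassmannian, so $\dim X(\ha)$ makes sense. If $\ha$ has colength $k$ in $\LL[[t]]$, then it contains $t^k\LL[[t]]$, whence every $M\in X(\ha)$ contains $t^kV$. The geometric counterpart of Theorem \ref{main} is the following:

\begin{proposition}\label{geom}
If $\ha$ has colength $k$ in $\LL[[t]]$, then $\dim X(\ha)\leq\beta(k+\ell^2)$, where $\ell=\dim\LL$.
\end{proposition}

Let $\mathcal X_k$ be the projective variety of submodules of colength $k$ in $\LL[[t]]$. The condition $\LL M=V$ is open, so the varieties $X(\ha)$ do not form a proper family over $\mathcal X_k$. Their dimensions still behave as if they did.

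\begin{lemma}\label{semi}
The function $\ha\mapsto\dim X(\ha)$ is upper semicontinuous on $\mathcal X_k$.
\end{lemma}

\begin{proof}
Regard $O$ as the completed local ring of $\PP^1$ at $0$. Each $\ha\in\mathcal X_k$ defines a subsheaf $\mathcal H\subseteq\LL\otimes\oo_{\PP^1}$, with equality away from $0$. Let $\mathcal M$ be the stack of triples $(\ha,\mathcal E,\psi)$, where $\mathcal E$ is a vector bundle of rank $n$ on $\PP^1$, and $\psi:\mathcal H\rightarrow\mathcal{E}nd(\mathcal E)$ is a map which, away from $0$, makes $\mathcal E$ a bundle of $\LL$-modules isomorphic to $\CC^n$. The maps $\mathcal H\rightarrow\mathcal{E}nd(\mathcal E)$ are parametrized by an affine morphism of finite type to $\mathcal X_k\times\mathrm{Bun}_{\mathrm{GL}_n}$, and the condition on $\psi$ is closed. Hence $\mathcal M$ is an algebraic stack, locally of finite type. Write $\mathcal M_\ha$ for its fiber over $\ha$.

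Let $\mathcal Y$ be the projective variety of pairs $(\ha,M)$ with $t^kV\subseteq M\subseteq V$ and $\ha M\subseteq M$. Sending $M$ to the corresponding subsheaf of $\oo_{\PP^1}^n$ defines a morphism $f:\mathcal Y\rightarrow\mathcal M$ over $\mathcal X_k$. Put $G=\prod_i\mathrm{GL}_{a_i}$. We claim that
\begin{equation}\label{dims}
\dim\mathcal M_\ha=\dim X(\ha)-\dim G,\qquad \dim_{f(\ha,M)}\mathcal M_\ha\geq\dim_MX(\ha)-\dim G,
\end{equation}
for every $M\in X(\ha)$.

A bundle $\mathcal F$ of $\LL$-modules isomorphic to $\CC^n$ has the form $\bigoplus_i\CC^{d_i}\otimes\mathcal G_i$, with $\mathcal G_i$ of rank $a_i$. These bundles are classified by $\mathrm{Bun}_G(\PP^1)$, which is smooth of pure dimension $-\dim G$. Let $\mathcal N$ be the stack of pairs $\mathcal E\subseteq\mathcal F$ that agree away from $0$ and satisfy $\mathcal H\mathcal E\subseteq\mathcal E$ and $\LL\mathcal E=\mathcal F$. Trivializing $\mathcal F$ modulo $t^k$ shows that $\mathcal N\rightarrow\mathrm{Bun}_G$ is a locally trivial fibration with fiber $X(\ha)$. On the other hand, a complex point of $\mathcal M_\ha$ determines $\mathcal F$ uniquely, namely as $\LL\mathcal E\subseteq\mathcal E(k\cdot0)$. Therefore the forgetful morphism $\mathcal N\rightarrow\mathcal M_\ha$, pulled back to any smooth chart, is of finite type and bijective on complex points. Such a morphism preserves the total dimension, and the local dimension at a point is at most that at its image. This proves (\ref{dims}).

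By Chevalley's theorem, applied on smooth charts, the local dimension of the fibers of $\mathcal M\rightarrow\mathcal X_k$ is upper semicontinuous on $\mathcal M$. For each $s$, the set
$$\{(\ha,M)\in\mathcal Y\mid\dim_{f(\ha,M)}\mathcal M_\ha\geq s-\dim G\}$$
is therefore closed, and so is its image in $\mathcal X_k$. By (\ref{dims}), this image is the set where $\dim X(\ha)\geq s$.
\end{proof}

\begin{lemma}\label{lie}
Let $\mathfrak w$ be a complex reductive Lie algebra of dimension $b$, with center $\mathfrak c$ and simple ideals $\sa_i$. Let $\ha\subseteq\mathfrak w[[t]]$ be a submodule of finite colength with $[t\mathfrak w,\ha]\subseteq\ha$. Then $t^b\ha^+\subseteq\ha\subseteq\ha^+$ for a submodule of the form
$$\ha^+=\za\oplus\bigoplus_it^{r_i}\sa_i[[t]],\qquad\za\subseteq\mathfrak c[[t]].$$
\end{lemma}

\begin{proof}
Let $\za$ be the projection of $\ha$ to $\mathfrak c[[t]]$. Let $r_i$ be the least valuation of the $\sa_i$-component of an element of $\ha$, and choose such a component $t^{r_i}x$. Consider the iterated brackets $[y_1,[\cdots[y_u,x]]]$ with $y_1,\dots,y_u\in\sa_i$ and $1\leq u\leq b$. Each lies in $\ha$ after multiplication by $t^{r_i+b}$. Modulo $t$ they span a non-zero ideal of $\sa_i$, because the span of the brackets of length at most $u$ stabilizes within $b$ steps. By Nakayama's lemma they span $\sa_i[[t]]$. Thus $t^{r_i+b}\sa_i[[t]]\subseteq\ha$ for all $i$, and subtracting these components gives $t^b\za\subseteq\ha$.
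\end{proof}

Let $e_1,\dots,e_c$ be the primitive central idempotents of $\LL$. Put $Z=\bigoplus_iOe_i$ and $\sa_i=\mathfrak{sl}_{d_i}(\CC)$. We call a submodule $\ha\subseteq\LL[[t]]$ of finite colength a \emph{split lattice} if
$$\ha=\za\oplus\bigoplus_{d_i>1}t^{r_i}\sa_i[[t]],\qquad1\in\za\subseteq Z.$$
The next result is proved in \S\ref{s4}.

\begin{proposition}\label{split}
A split lattice $\ha$ of colength $k$ satisfies $\dim X(\ha)\leq\beta k$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{geom}]
The units of $\LL[[t]]$ that are upper triangular modulo $t$ act on $\mathcal X_k$ by conjugation, through a connected solvable algebraic group. As $X(u\ha u^{-1})=uX(\ha)$, they preserve the set where $\dim X(\ha)$ is maximal. This set is projective by Lemma \ref{semi}, so it contains a fixed point by Borel's theorem \cite[Th.~10.4]{Bo}. We may assume that $\ha$ is this point. Differentiating the action gives $[t\LL,\ha]\subseteq\ha$. With $\ha^+$ as in Lemma \ref{lie}, the lattice $\ha'=O+t^\ell\ha^+$ is split, has colength at most $k+\ell^2$, and satisfies $X(\ha)\subseteq X(\ha')$. Now apply Proposition \ref{split}.
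\end{proof}

\section{On split lattices}\label{s4}

The \emph{type} of a finitely generated $O$-module $Q$ is the non-increasing sequence $\lambda_s(Q)=\dim t^{s-1}Q/t^sQ$, for $s\geq1$. We need two standard facts.

\begin{lemma}\label{types}
\begin{enumerate}
\item The submodules of $Q$ whose quotient has finite length and type $(\nu_s)$ form a family of dimension at most $\sum_s\nu_s(\lambda_s(Q)-\nu_s)$. This family is empty unless $\nu_s\leq\lambda_s(Q)$ for all $s$.
\item Let $Q$ have finite length, and let $(\mu_s)$ be a finitely supported sequence of non-negative numbers with $\dim Q/t^sQ\leq\mu_1+\cdots+\mu_s$ for all $s$. Then $\sum_s\phi(\lambda_s(Q))\leq\sum_s\phi(\mu_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda_s=\lambda_s(Q)$, and let $T$ have type $(\nu_s)$. The surjections $Q\rightarrow T$ form an open subset of a space of dimension $\sum\lambda_s\nu_s$. Those with a given kernel form a free orbit of $\mathrm{Aut}(T)$, which has dimension $\sum\nu_s^2$. A surjection maps $t^{s-1}Q/t^sQ$ onto $t^{s-1}T/t^sT$. This proves (1).

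For (2), let $w_s$ be the right derivative of $\phi$ at $\lambda_s$. Then $\phi(\mu_s)-\phi(\lambda_s)\geq w_s(\mu_s-\lambda_s)$. The sequence $(w_s)$ is positive and non-increasing, so summation by parts gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Put $V_i=e_iV$, and set $r_i=k$ when $d_i=1$. For $s\geq1$ and $u\geq1$, define
$$I_s=\{i\mid r_i\geq s\},\qquad J_u=\{i\mid j_i\geq u\},$$
$$Z_u=Z\Big/\Big(\za+\sum_it^{r_i}Oe_i+\sum_{i\notin J_u}Oe_i\Big),\qquad
\mu_s=\sum_{u=1}^j\lambda_s(Z_u)+\sum_{i\in I_s}(n_i-j_i).$$
The first three steps show that $\dim X(\ha)\leq\sum_s\phi(\mu_s)$. The last one bounds this sum.

\smallskip
\emph{Step 1: Two lattices enclosing $M$.} Let $M\in X(\ha)$. If $d_i=1$, set $P_i=U_i=V_i$. Otherwise, set
$$P_i=\sa_iM,\qquad U_i=\{v\in V_i\mid\sa_iv\subseteq P_i\}.$$
In either case $t^{r_i}P_i\subseteq M$ and $e_iM\subseteq U_i$, while $\LL M=V$ gives $e_iM+P_i=V_i$. Therefore
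\begin{equation}\label{sand}
\bigoplus_it^{r_i}P_i\subseteq M\subseteq U:=\bigoplus_iU_i,\qquad U_i+P_i=V_i,\qquad t^{r_i}V_i\subseteq U_i.
\end{equation}
We claim that
\begin{equation}\label{UP}
V_i/U_i\cong(V_i/P_i)^{d_i^2-1}.
\end{equation}
Assume $d_i>1$, and consider the map $V_i\rightarrow\mathrm{Hom}_\CC(\MM_{d_i}(\CC),V_i/P_i)$ that sends $v$ to the function $x\mapsto\overline{xv}$. An element $v\in e_iM$ goes to $x\mapsto d_i^{-1}\mathrm{tr}(x)\bar v$, and here $\bar v$ can be any element of $V_i/P_i$. For $y\in\MM_{d_i}(\CC)$, the element $yv$ goes to $x\mapsto d_i^{-1}\mathrm{tr}(xy)\bar v$. These functions span the target, so the map is onto. Restricting the functions to $\sa_i$ gives (\ref{UP}).

In particular, $t^{r_i}$ kills $V_i/P_i$. Put $\eta_{i,s}=\lambda_{r_i+1-s}(V_i/P_i)$ for $1\leq s\leq r_i$, and $\eta_{i,s}=0$ for $s>r_i$. We may restrict ourselves to the constructible subset of $X(\ha)$ where these numbers have fixed values. By Lemma \ref{types}(1), the tuples $(P_i)$ then vary in a family of dimension at most
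\begin{equation}\label{cost}
\Delta=\sum_{i,s}\eta_{i,s}(n_i-\eta_{i,s}).
\end{equation}
Fix one tuple. This also fixes $U$. Let $X'$ be the set of lattices $M\in X(\ha)$ that give rise to this tuple and for which $U/M$ has a given type $(\nu_s)$. It suffices to show that $\dim X'\leq\sum_s\phi(\mu_s)-\Delta$.

\smallskip
\emph{Step 2: Marking vectors.} Call $\mathbf v=(v_1,\dots,v_j)\in U^j$ \emph{good} if, for every $i$, the vectors $e_iv_1,\dots,e_iv_{j_i}$ are linearly independent in $V_i/tV_i$. The image of $M$ in $V_i/tV_i$ generates that space over $\MM_{d_i}(\CC)$, so it has dimension at least $j_i$. Hence the good tuples form a non-empty open subset of $M^j$. If $\mathbf v\in M^j$, then $M$ contains
$$M_{\mathbf v}=\sum_{u=1}^j\za v_u+\bigoplus_it^{r_i}P_i.$$

Take vectors modulo $t^hU$ for a large $h$. The pairs $(M,\mathbf v)$, with $M\in X'$ and $\mathbf v\in M^j$ good, form a set of dimension $\dim X'+j(nh-\sum\nu_s)$. Project it to the $jnh$-dimensional space of all $\mathbf v$. By Lemma \ref{types}(1), there is a good $\mathbf v$ such that $Q=U/M_{\mathbf v}$ satisfies $\nu_s\leq\lambda_s(Q)$ and
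\begin{equation}\label{marked}
\dim X'\leq\sum_s\nu_s\big(\lambda_s(Q)+j-\nu_s\big)\leq\sum_s\phi\big(\lambda_s(Q)\big).
\end{equation}
For the last inequality, take $w=\lambda_s(Q)+j-\nu_s$ in the definition of $\phi$.

\smallskip
\emph{Step 3: The type of $Q$.} Define
$$T_i=U_i\Big/\Big(t^{r_i}V_i+\sum_{u\leq j_i}Oe_iv_u\Big).$$
The vectors $e_iv_u$ with $u\leq j_i$ span a free direct summand of the $O/t^{r_i}O$-module $U_i/t^{r_i}V_i$. By (\ref{UP}) and the theory of elementary divisors,
\begin{equation}\label{Ti}
\lambda_s(T_i)=n_i-j_i-(d_i^2-1)\eta_{i,s}\quad\textnormal{for }s\leq r_i,
\end{equation}
while $\lambda_s(T_i)=0$ for $s>r_i$. Now consider the lattices
$$B_u=M_{\mathbf v}+\bigoplus_it^{r_i}V_i+\sum_{u'\leq u}Zv_{u'}+\bigoplus_{i\notin J_{u+1}}U_i\qquad(0\leq u\leq j).$$
Note that $B_j=U$. The module $(B_{u-1}+Zv_u)/B_{u-1}$ is a quotient of $Z_u$, and $B_u/(B_{u-1}+Zv_u)$ is a quotient of $\bigoplus_{j_i=u}T_i$. Reduction modulo $t^s$ is right exact, whence
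$$\dim U/(B_0+t^sU)\leq\sum_{s'\leq s}\Big(\mu_{s'}-\sum_i(d_i^2-1)\eta_{i,s'}\Big).$$

Next we replace $B_0=M_{\mathbf v}+\bigoplus_it^{r_i}V_i$ by $M_{\mathbf v}$. If $s\leq r_i$, then $t^{r_i}V_i\subseteq t^{r_i}P_i+t^sU_i$ by (\ref{sand}), so the index $i$ causes no change. If $s>r_i$, it increases the dimension by at most $\dim V_i/P_i=\sum_{s'\leq s}\eta_{i,s'}$. As $\eta_{i,s'}=0$ unless $d_i^2\geq4$, we obtain
$$\dim Q/t^sQ\leq\sum_{s'\leq s}\Big(\mu_{s'}-2\sum_i\eta_{i,s'}\Big).$$
The terms on the right are non-negative by (\ref{Ti}). Thus (\ref{marked}) and Lemma \ref{types}(2) give
$$\dim X'\leq\sum_s\phi\Big(\mu_s-2\sum_i\eta_{i,s}\Big).$$

If $\eta$ is an integer with $0\leq2\eta\leq\lambda$, replacing $w$ by $w+\eta$ in the definition of $\phi$ shows that
$$\phi(\lambda)\geq\phi(\lambda-2\eta)+\eta(\lambda+j-\eta).$$
Starting from $\lambda=\mu_s$, subtract the numbers $2\eta_{i,s}$, for $i\in I_s$, one at a time. When the turn of $i$ comes, we still have $\lambda\geq n_i-j_i$ by (\ref{Ti}), so that $\lambda+j\geq n_i$. Summing over $s$ and comparing with (\ref{cost}), we get $\dim X'\leq\sum_s\phi(\mu_s)-\Delta$, as required.

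\smallskip
\emph{Step 4: The sum.} Put $\delta_s=\lambda_s(Z/\za)$ and $k_s=\delta_s+\sum_{i\in I_s}(d_i^2-1)$. As $\sum_sk_s=k$, it remains to prove that $\phi(\mu_s)\leq\beta k_s$.

The space $t^{s-1}Z_u/t^sZ_u$ has dimension at most $\delta_s$. It is spanned by the elements $t^{s-1}e_i$ with $i\in J_u\cap I_s$, and their sum is zero since $1\in\za$. In particular, $\mu_s=0$ if $I_s$ is empty. Otherwise, let $i_0=\min I_s$ and $I'=I_s\setminus\{i_0\}$. Let $I''$ consist of the $\delta_s$ smallest elements of $I'$, or of all of them if there are fewer. Since $J_u$ is an initial segment, $\lambda_s(Z_u)\leq|J_u\cap I''|$. Hence $\sum_u\lambda_s(Z_u)\leq\sum_{i\in I''}j_i$.

Set $\theta_i=1$ for $i\in I''$, and $\theta_i=1-d_i^{-2}$ for $i\in I'\setminus I''$. Using $j_i\geq n_i/d_i^2$, we find
$$\mu_s\leq n_{i_0}-j_{i_0}+\sum_{i\in I'}\theta_in_i,\qquad k_s\geq d_{i_0}^2-1+\sum_{i\in I'}\theta_id_i^2.$$
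It is therefore enough to see that the convex function
$$\phi\Big(n_{i_0}-j_{i_0}+\sum_{i\in I'}\theta_in_i\Big)-\beta\Big(d_{i_0}^2-1+\sum_{i\in I'}\theta_id_i^2\Big)$$
is non-positive on the cube $[0,1]^{I'}$. At a vertex of the cube this is Lemma \ref{vertex}, for $J=\{i_0\}\cup\{i\mid\theta_i=1\}$. Convexity does the rest.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

For a finite place $\wp$, let $q$ be the cardinality of the residue field. The symbols $\ll$ and $\gg$ hide constants that do not depend on $\wp$.

Let $F_1,\dots,F_l$ be finite subsets of $E[x_1,\dots,x_m]$, each containing a non-zero polynomial. For $x$ in $O^m$ or $\oo_\wp^m$, let $v(x)$ be the vector whose $i$-th entry is the least valuation of an element of $F_i$ at $x$. For $\mathbf e\in\ZZ^l$, the condition $v(x)=\mathbf e$ on $x\in O^m$ depends only on a finite jet of $x$. Its codimension is the one computed in any sufficiently long jet space.

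\begin{lemma}\label{igusa}
Let $\Phi$ be a linear form on $\mathbb R^l$. Assume that there is a constant $c_0$ such that $\{x\in O^m\mid v(x)=\mathbf e\}$ has codimension at least $\Phi(\mathbf e)-c_0$ for every $\mathbf e$. Then, for all $\wp$ and all $T\geq1$,
$$\int_{x\in\oo_\wp^m,\ \|v(x)\|\leq T}q^{\Phi(v(x))}\,dx\ll T^m.$$
\end{lemma}

\begin{proof}
By Hironaka's theorem, the ideals generated by the sets $F_i$ have a simultaneous log resolution $\pi:Y\rightarrow\mathbb A^m_E$ that is an isomorphism outside their zeros. Let $Y_a$ be the components of the corresponding normal crossings divisor. Let $\mathbf m_a\neq0$ be the vector of multiplicities of the ideals along $Y_a$, and let $\alpha_a-1$ be the multiplicity of the Jacobian of $\pi$.

Let $(\nu_a)$ be non-negative integers such that the divisors with $\nu_a>0$ have a common point. By \cite[Th.~2.1]{ELM}, the arcs having contact order $\nu_a$ with each $Y_a$ map onto a cylinder of codimension $\sum\nu_a\alpha_a$ in $O^m$. On this cylinder $v=\sum\nu_a\mathbf m_a$. We apply the hypothesis to all multiples of $(\nu_a)$, which eliminates $c_0$, and obtain
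\begin{equation}\label{disc}
\Phi\Big(\sum\nu_a\mathbf m_a\Big)\leq\sum\nu_a\alpha_a.
\end{equation}

Now compute the integral on $Y$, as in \cite{De}. At almost every place the resolution has good reduction. Consider a residue disc whose reduction lies on exactly $u$ of the divisors. These divisors then meet in characteristic $0$ as well. The disc has coordinates $y\in(\wp\oo_\wp)^m$, among them local equations $y_a$ of these divisors. If $\nu_a$ is the valuation of $y_a$, then $v(\pi(y))=\sum\nu_a\mathbf m_a$, and the Jacobian has valuation $\sum\nu_a(\alpha_a-1)$. By (\ref{disc}), the part of the disc with given $(\nu_a)$ contributes at most $q^{u-m}$. There are $\ll q^{m-u}$ such discs, and $\ll T^m$ relevant tuples $(\nu_a)$. This proves the bound at these places.

At each of the finitely many remaining places, the compact manifold $\pi^{-1}(\oo_\wp^m)$ is covered by finitely many charts in which the same formulas for the valuations hold up to bounded errors. The same estimate follows.
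\end{proof}

With a view to Theorem \ref{t3}, we state the next result for a subspace $W\subseteq L$ of any dimension $b>0$. Put $\mathsf W=W\otimes_E\CC$, and fix $\Ma\subseteq\Da$.

\begin{proposition}\label{transfer}
Assume that there are constants $\gamma,c_1\geq0$ with $\dim X(\ha)\leq\gamma k+c_1$ whenever $\ha$ has finite colength $k$ in $\mathsf W[[t]]$. Then, for every place $\wp$ and every lattice $\ha$ of index $q^k$ in $W_\wp\cap\Ma_\wp$, the number $\mathcal R$ of right $\Da_\wp$-ideals $I$ satisfying
$$\wp^k\Da_\wp\subseteq I,\qquad\ha I\subseteq I,\qquad\Ma_\wp I=\Da_\wp$$
is $\ll_\epsilon q^{(\gamma+\epsilon)k}$.
\end{proposition}

\begin{proof}
Fix a positive integer $s$. Choose $E$-bases of $W$, $L$ and $A$ in which the elements of $W\cap\Ma$, $\Ma$ and $\Da$, respectively, have integral coordinates. We apply Lemma \ref{igusa} to the affine space of tuples
$$(h_1,\dots,h_b,g_1,\dots,g_s)\in W^b\times A^s,\qquad m=b^2+sn^2.$$
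Let $\mathrm{Nrd}$ be the reduced norm, and let $g^\#=\mathrm{Nrd}(g)g^{-1}$, which is polynomial in $g$. The entries of $v$ are the following:
\begin{itemize}
\item the valuation $\kappa$ of $\det(h_1,\dots,h_b)$;
\item the valuation $z_i$ of $\mathrm{Nrd}(g_i)$;
\item the least valuation, denoted $z_i-\tau_i$, among $\mathrm{Nrd}(g_i)$ and the coordinates of the products $g_i^\#h_ug_i$;
\item the least valuation $y_i$ of a maximal minor of the linear map $L\otimes A\rightarrow A$ given by $x\otimes x'\mapsto xg_ix'$.
\end{itemize}
Note that $\tau_i\geq0$. Consider the linear form
$$\Phi=\sum_{i=1}^s\big(nz_i-y_i-\gamma(\kappa+b\tau_i)\big).$$

To check the hypothesis of the lemma, prescribe $v$ and fix $h_1,\dots,h_b\in\mathsf W[[t]]$, spanning a lattice $\ha_0$ of colength $\kappa$. The lattice $M=g_iV$ has colength $z_i$ and is stable under $t^{\tau_i}\ha_0$, while $\LL M$ has colength $y_i/n$ in $V$. By Lemma \ref{types}(1), the lattice $\LL M$ varies in a family of dimension at most $y_i$. Each member of that family is isomorphic to $V$ as an $\LL[[t]]$-module. Hence $M$ varies in a family of dimension at most $y_i+\gamma(\kappa+b\tau_i)+c_1$. For a given $M$, the condition $g_iV\subseteq M$ has codimension $nz_i$. Adding over $i$, the tuples $(g_i)$ form a set of codimension at least $\Phi-sc_1$. This holds for every choice of the $h_u$, so the lemma applies.

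Restrict the integral to the set where $(h_u)$ is a basis of the given $\wp$-adic lattice $\ha$, and each $g_i$ generates one of the ideals being counted. All these ideals are principal, as $\Da_\wp$ is maximal. On this set $0\leq z_i\leq nk$. The numbers $\kappa-k$, $\tau_i$ and $y_i$ vanish at almost every place, and are bounded at the others. Recall that $\prod_{u\geq1}(1-q^{-u})>1/4$. It follows that the bases of $\ha$ have measure $\gg q^{-bk}$, and that the generators of $g_i\Da_\wp$ have measure $\gg q^{-nz_i}$. The lemma now gives
$$q^{-bk}\big(\mathcal R\,q^{-\gamma k}\big)^s\ll_s(k+1)^m.$$
Thus $\mathcal R\ll_s(k+1)^{m/s}q^{(\gamma+b/s)k}$, and it suffices to take $s>b/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1), first fix $\Ma\subseteq\Da$. By Lemma \ref{ideals}, $|R(\Ha,\Da)|$ is a product of local factors. Write $[\Ma_\wp:\Ha_\wp]=q^k$. The factor at $\wp$ is $1$ if $k=0$. In general, every ideal $I$ that it counts contains $\wp^k\Ma_\wp I=\wp^k\Da_\wp$. By Proposition \ref{geom}, and Proposition \ref{transfer} with $W=L$, this factor is at most $C'q^{(\beta+\epsilon/2)k}$, where $C'$ does not depend on $\wp$. Since $C'\leq q^{\epsilon/2}$ at almost every place, the bound follows.

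The constant can be chosen independently of the pair $(\Ma,\Da)$. In fact, the maximal orders of $L_\wp$ are conjugate, and lattices over one of them are isomorphic as soon as they span isomorphic $L_\wp$-modules. Hence, at a place splitting $A$, all pairs $(\Ma_\wp,\Da_\wp)$ are conjugate. At each other place they fall into finitely many classes, by the local Jordan--Zassenhaus theorem for $\Ma_\wp\otimes\Da_\wp^{\mathrm{op}}$. If $E$ is a finite extension of $\QQ_p$, the whole argument applies to its single place, with an abstract embedding $E\subseteq\CC$.

For (2), let $J$ and $w$ attain the maximum in (\ref{beta}). Choose $\wp$ completely split in a Galois extension of $E$ that splits both $A$ and $L$. Then $\Ma_\wp=\prod_i\MM_{d_i}(\oo_\wp)$ and $\Da_\wp=\mathrm{End}(\Lambda)$, where $\Lambda=\bigoplus_i\Lambda_i$ and $\Lambda_i$ is the module of $d_i\times a_i$ matrices. Full right ideals of $\Da_\wp$ correspond to sublattices of $\Lambda$.

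Let $\Ha$ consist of the elements of $\Ma$ that act as scalars on $\bar\Lambda=\bigoplus_{i\in J}\Lambda_i/\wp^r\Lambda_i$. Its index is $q^{r(\ell_J-1)}$. Each $\oo_\wp$-submodule of $\bar\Lambda$ that generates it over $\Ma_\wp$ gives, by taking its preimage, a different element of the rose. A random $j_J$-tuple in $\bar\Lambda$ generates it over $\Ma_\wp$ with probability at least $4^{-c}$. Such a tuple is linearly independent modulo $\wp$, because fewer than $j_J$ elements cannot generate. It remains independent, after adding $w-j_J$ random vectors, with probability at least $1/4$. A free submodule of rank $w$ has at most $q^{rw^2}$ bases. We get at least $4^{-c-1}q^{rw(n_J-w)}$ submodules, as claimed.

For (3), if $L$ is simple, the pairs $(d_i,a_i)$ all coincide. For a set $J$ with $u$ elements, the largest quotient in (\ref{beta}) is then $\phi(un_1-j)/(ud_1^2-1)$. As $jd_1^2\geq n_1$, the fraction $(un_1-j)/(ud_1^2-1)$ is non-decreasing in $u$. Since $\phi(\lambda)/\lambda$ is non-decreasing as well, the maximum occurs at $u=c$. Finally, $j\leq a_1\leq n/2$, so $\phi(n-j)=\nq$.
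\end{proof}

\section{Further applications and examples}

\begin{proof}[Proof of Theorem \ref{t1} and Theorem \ref{t2}]
The first is Theorem \ref{main} for $L=A$. For the second, we may fix $\Da$ and the maximal order $\Ma\supseteq\Ha$, as both lie in finitely many conjugacy classes. Let $L'$ be the centralizer of $L$. By the Skolem--Noether theorem, every embedding has the form $x\mapsto g^{-1}xg$. Its $\Da^*$-class is determined by the $L'^*$-orbit of the $\Ha$-stable ideal $I=g\Da$. By the Jordan--Zassenhaus theorem for $\Ma\otimes\Da^{\mathrm{op}}$, we can move $I$ in its orbit so that $P=\Ma I$ belongs to a finite list, independent of $\Ha$. For each $P$ in the list, $IP^{-1}$ is one of the ideals in Lemma \ref{ideals} for the rose at the left order of $P$. Now apply Theorem \ref{main}.
\end{proof}

When $L\neq A$, different elements of a rose can give conjugate embeddings. The exponent in Theorem \ref{t2} is optimal for roses, but we do not claim that it is always optimal for conjugacy classes.

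Next we pass from orders to groups.

\begin{proposition}\label{groups}
Let $G$ be $\mathrm{SL}_n$, or $\mathrm{Sp}_n$ with $n$ even, and put $b=\dim G$. Up to multiplication by $\QQ^*$, an open subgroup $H$ of index $N$ in $G(\widehat\ZZ)$ stabilizes $\ll_{n,\epsilon}N^{\nq/b+\epsilon}$ lattices in $\widehat\ZZ^n\otimes\QQ$.
\end{proposition}

\begin{proof}
Take $L=A=\MM_n(\QQ)$, and let $W=\ga$ be the Lie algebra of $G$. Over $O$ or $\ZZ_p$, the group $G$ is transitive on primitive vectors, and the image of such a vector under $\ga$ is the whole lattice. So, if $\ha$ has colength $k$ in $\ga(O)$, every $M\in X(\ha)$ contains $t^kV$. The same holds over $\ZZ_p$.

Every $\ha$-stable lattice between $t^kV$ and $V$ is a scalar multiple of an element of $X(\ha)$. These lattices form a proper family as $\ha$ varies, so $\dim X(\ha)$ is upper semicontinuous. We apply Borel's theorem to an Iwahori subgroup of $G(O)$, followed by Lemma \ref{lie}. This shows that the maximum, for a given $k$, is attained by a lattice with $t^{r+b}\ga(O)\subseteq\ha\subseteq t^r\ga(O)$. Here $r\leq k/b$, and every $M\in X(\ha)$ contains $t^{r+b}V$. Lemma \ref{types}(1) gives $\dim X(\ha)\leq(k/b+b)\nq$. Thus Proposition \ref{transfer} applies with $\gamma=\nq/b$.

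Let $H_p$ be the image of $H$ in $G(\ZZ_p)$, and let $N_p$ be its index, so that $\prod_pN_p\leq N$. Let $\Ha$ be the full order spanned by $H_p$ over $\ZZ_p$, and put $\ha=\Ha\cap\ga(\QQ_p)$. We claim that $[\ga(\ZZ_p):\ha]\ll N_p$. The argument is a volume estimate in the style of \cite{Oe}.

Take coordinates with respect to a basis of $\Ha$, and let $\omega$ be a left invariant volume form on $G$ giving $\ha$ volume $1$. The tangent space at $h\in H_p$ meets $\Ha$ in the direct summand $h\ha$. Hence some set of $b$ coordinates maps $h\ha$ isomorphically onto $\ZZ_p^b$. On the part of $H_p$ where a given set works, these coordinates define a local isomorphism into $\ZZ_p^b$ that takes $|\omega|$ to the standard measure. Its fibers consist of isolated points of linear sections of $G$, so they have at most $\deg G$ elements. Therefore $\int_{H_p}|\omega|\leq\binom{n^2}{b}\deg G$. On the other hand,
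$$\int_{G(\ZZ_p)}|\omega|=[\ga(\ZZ_p):\ha]\,p^{-b}|G(\mathbb F_p)|\geq\tfrac14[\ga(\ZZ_p):\ha],$$
and the claim follows.

Every $H_p$-stable lattice is $\ha$-stable. Up to scalars, there are thus at most $C'N_p^{\gamma+\epsilon/2}$ of them, and there is only one if $N_p=1$. As $G(\ZZ_p)$ is generated by pro-$p$ subgroups, $N_p>1$ implies $N_p\geq p$. Hence $C'\leq N_p^{\epsilon/2}$ at all but a bounded number of the primes with $N_p>1$. We conclude by multiplying the local bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
An abelian variety that is $F$-isogenous to $\mathcal A$ is determined, up to isomorphism, by a Galois stable lattice in the rational adelic Tate module of $\mathcal A$, taken up to $\QQ^*$. The Galois image over $F$ meets $\mathrm{Sp}_{2g}(\widehat\ZZ)$ in a subgroup of index $\ll_{\mathcal A}[F:E]$. Proposition \ref{groups} gives the upper bound, since $g^2/(2g^2+g)=g/(2g+1)$.

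For optimality, let $F$ be the fixed field of the elements acting as scalars on $\mathcal A[p]$. Then $[F:E]\leq p^{2g^2+g}$. There are at least $p^{g^2}$ subgroups of order $p^g$ in $\mathcal A[p]$, and all are defined over $F$. The hypothesis forces $\mathrm{End}_{\bar E}(\mathcal A)=\ZZ$, so two isogenies of equal degree from $\mathcal A$ to the same variety agree up to sign. The quotients by these subgroups are therefore pairwise non-isomorphic. Now let $p$ tend to infinity.
\end{proof}

\begin{example}
Let $B$ be an $m^2$-dimensional central division algebra over a $p$-adic field $K$, and let $A=\MM_2(B)$, as in \cite{AA}. The branch of a full order of index $N$ has $\ll_\epsilon N^{m^2/(4m^2-1)+\epsilon}$ vertices. This is optimal for each such algebra. Indeed, $\oo_K+\pi_K^r\Da$ has index $q^{r(4m^2-1)}$, and its branch contains the ball of radius $rm$ around $\Da$, in a tree of valency $q^m+1$.
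\end{example}

\begin{example}
If $L$ is a maximal subfield, then $\beta=\nq/(n-1)$. This equals $1$ for $n=2,3$, which is the exponent for monogenic orders \cite{Yun}. For $n\geq4$ it is larger, so the largest roses come from orders that are not monogenic.
\end{example}

\begin{example}
Proper subsets $J$ are needed in (\ref{beta}). For the block diagonal subalgebra $E\times E\times\MM_2(E)$ of $\MM_4(E)$, the set of all three factors gives the quotient $4/5$. The first two factors alone give $1$, and $\beta=1$.
\end{example}

\end{document}
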